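\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}

\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\ihalf{\tfrac{\sqrt{-1}}{2}}

\numberwithin{equation}{section}

\begin{document}

\title[Degeneration of the Kawazumi-Zhang invariant]{Degeneration of the
Kawazumi-Zhang invariant via Dirichlet integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2012 R. de Jong found the logarithmic and constant terms of the
Kawazumi-Zhang invariant along a family of Riemann surfaces acquiring one
node. His proof rests on Fay's expansions of abelian differentials and on
Wentworth's expansions of the canonical Green's function. We give a short,
self-contained proof in which the Green's function and the period matrix of
the degenerating surface play no role. The invariant is a sum of Dirichlet
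energies. One algebraic identity, valid for both types of node, isolates a
single divergent energy, and Stokes' theorem evaluates it.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemann surface of genus $h\geq 1$. Choose
holomorphic differentials $\omega_1,\ldots,\omega_h$ on $M$ that are
orthonormal, in the sense that the forms
\[ \rho_{mn}=\ihalf\,\omega_m\wedge\bar\omega_n \]
have integral $\delta_{mn}$. The average $\mu=\frac1h\sum_m\rho_{mm}$ is the
\emph{canonical K\"ahler form}. We write $d^c=\frac{1}{2\pi}{*d}$, so that
$dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. Let
$\phi_0=1,\phi_1,\ldots$ be a real orthonormal basis of $L^2(M,\mu)$ with
$-dd^c\phi_j=\lambda_j\phi_j\,\mu$. The number
\begin{equation}\label{defphi}
\varphi(M)=\sum_{j>0}\frac{2}{\lambda_j}\sum_{m,n=1}^h
\left|\int_M\phi_j\,\rho_{mn}\right|^2
\end{equation}
was discovered by N. Kawazumi \cite{kaw} in his work on the Johnson
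homomorphism, and by S. Zhang \cite{zh} in his work on heights of
Gross-Schoen cycles.\footnote{This is Zhang's normalization:
$\varphi(M)=\int_{M\times M}g\,c_1(\mathcal{O}(\Delta))^2$, with $g$ the
Green's function defined next and $\Delta$ the diagonal; see \cite{wi},
Lemma~3.2. It is the one used in the proofs of \cite{dj}, although the factor
$\sqrt{-1}/2$ is missing from formula (1.2) of the arXiv version.}
The \emph{canonical Green's function} $g$ of $M$ is the symmetric function
for which $g_p=g(\cdot,p)$ satisfies
\[ dd^c g_p=\delta_p-\mu\,,\qquad \int_M g_p\,\mu=0\,. \]
If $z$ is a coordinate centered at $p$, then $g_p-\log|z|$ is smooth near $p$.

We are interested in $\varphi$ along the families of J. Fay, \cite{fay}
Chapter~III. Take distinct points $a,b$ on a surface $X$, where either
$X=M_1\sqcup M_2$ with $a\in M_1$, $b\in M_2$ (the separating case), or $X=M$
is connected (the non-separating case). Take disjoint coordinate disks
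$|z_a|<1$, $|z_b|<1$ centered at $a,b$. For small $t\neq0$, delete the sets
$|z_a|\leq|t|$ and $|z_b|\leq|t|$ and identify the two remaining annuli by
$z_az_b=t$. The result is a compact connected Riemann surface $M_t$.
Following \cite{we} we put $\tau=d_ad_bt$, where
\[ \log d_a=(g_a-\log|z_a|)(a)\,,\qquad \log d_b=(g_b-\log|z_b|)(b)\,, \]
and $g_a,g_b$ are taken on the components of $X$ containing $a,b$. The
purpose of this paper is to give a simple proof of the main theorem of
\cite{dj}.

\begin{thmA} (de Jong)
In the separating case, let $M_1,M_2$ have genera $h_1,h_2\geq1$ and put
$h=h_1+h_2$. Then
\[ \lim_{t\to0}\left[\varphi(M_t)+\frac{2h_1h_2}{h}\log|\tau|\right]
=\varphi(M_1)+\varphi(M_2)\,. \]
In the non-separating case, let $M$ have genus $h\geq1$. Then
\[ \lim_{t\to0}\left[\varphi(M_t)+\frac{h}{6(h+1)}\log|\tau|\right]
=\varphi(M)-\frac{5h}{3(h+1)}\,g(a,b)\,. \]
\end{thmA}

De Jong integrates the Green's function of $M_t$ against a $(2,2)$-form over
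four regions of $M_t\times M_t$. The form is controlled by Fay's expansions of
differentials and periods, and the Green's function by the theorems of
R. Wentworth \cite{we}. E. D'Hoker, M. Green and B. Pioline \cite{dgp} later
rederived the non-separating formula and computed the next term as well. They
too begin by expanding the Green's function of $M_t$. For genus two there are
further derivations in \cite{dg} \cite{dgp2} \cite{pi}. For the leading term
in degenerations with several nodes see \cite{djs} \cite{widegen}.

Our proof requires no information on the Green's function of $M_t$. We split
an orthonormal basis of differentials on $M_t$ into two groups. This splits
$\varphi(M_t)$ into the invariants of the two groups, cross terms that tend to
zero, and the energy of the difference of two probability measures. Each term
is handled by writing down a potential or a primitive on the fixed surface
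$X$. A Poincar\'e inequality then transfers the computation to $M_t$, and the
same inequality produces the orthonormal basis. Besides the properties of $g$
recalled above, only textbook analysis is used.

Several ingredients have a history. The description of $\varphi$ as a
Dirichlet energy is implicit in \cite{kaw} \cite{zh}, and R. Wilms \cite{wi}
uses it to bound $\varphi$ from below. J. Cao \cite{cao} studies the
degeneration of such energies for forms that are smooth on the total space of
a family. The function $f$ of Section~\ref{nonsep}, the use of $\partial f$ as
the extra differential, the parameter $\ell$ and the moment computation
(\ref{moments}) are adapted from \cite{dgp}, where a term proportional to
$f^2/\ell$ also occurs in the Green's function. Proposition~\ref{split} is the
classical decomposition of a variance, and correcting a cut-off solution is a
standard device in gluing problems.

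Section~\ref{prelim} contains the splitting identity and the gluing estimates.
The two formulas of Theorem~A are proved, with error terms, in
Sections~\ref{sep} and~\ref{nonsep}. In Section~\ref{example} we compare the
constants with those known in genus two.

\section{Preliminaries}\label{prelim}

\subsection*{Energy}
Let $\alpha$ be a smooth complex $2$-form with integral zero on a compact
connected Riemann surface $M$. Solve $dd^cv=\alpha$ and define the
\emph{energy}
\[ E(\alpha)=\int_M dv\wedge d^c\bar v=\frac{1}{2\pi}\|dv\|_{L^2}^2
=-\int_M\bar v\,\alpha\,. \]
Then $E^{1/2}$ is the norm of a hermitian inner product, and
$E(\bar\alpha)=E(\alpha)$. Expanding $v$ in the $\phi_j$ gives
$E(\alpha)=\sum_{j>0}\lambda_j^{-1}|\int\phi_j\alpha|^2$. As
$\int\phi_j\,\mu=0$ for $j>0$, definition (\ref{defphi}) reads
\begin{equation}\label{phiE}
\varphi(M)=2\sum_{m,n=1}^hE(\rho_{mn}-\delta_{mn}\mu)\,.
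\end{equation}
For a non-empty subset $I$ of $\{1,\ldots,h\}$ we put, by analogy,
\[ \mu_I=\frac{1}{|I|}\sum_{m\in I}\rho_{mm}\,,\qquad
\varphi_I=2\sum_{m,n\in I}E(\rho_{mn}-\delta_{mn}\mu_I)\,. \]

\begin{prop}\label{split}
For a partition of $\{1,\ldots,h\}$ into non-empty sets $I,J$ we have
\[ \varphi(M)=\varphi_I+\varphi_J+\frac{2|I||J|}{|I|+|J|}\,E(\mu_J-\mu_I)
+4\sum_{m\in I,\,n\in J}E(\rho_{nm})\,. \]
\end{prop}

\begin{proof}
The forms $\rho_{mm}-\mu_I$ with $m\in I$ add up to zero, and
$\mu-\mu_I=\frac{|J|}{h}(\mu_J-\mu_I)$. Hence
\[ \sum_{m\in I}E(\rho_{mm}-\mu)=\sum_{m\in I}E(\rho_{mm}-\mu_I)
+\frac{|I||J|^2}{h^2}E(\mu_J-\mu_I)\,. \]
Insert this and its counterpart for $J$ into (\ref{phiE}), and use
$\rho_{mn}=\bar\rho_{nm}$.
\end{proof}

\subsection*{Gluing}
Now consider Fay's family, in either case. We replace $z_a,z_b$ by
$d_az_a,d_bz_b$. The gluing rule becomes $z_az_b=\tau$, and the smooth
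functions $g_a-\log|z_a|$ and $g_b-\log|z_b|$ now vanish at $a$ and $b$,
respectively. Put
\[ r=|\tau|^{1/2}\,,\qquad L=-\log|\tau|\,,\qquad
X_t=X\setminus\bigl(\{|z_a|<r\}\cup\{|z_b|<r\}\bigr)\,. \]
Thus $M_t$ is $X_t$ with its two boundary circles identified, and forms on
$M_t$ can be viewed as forms on $X_t$.

Fix a small $\epsilon>0$ and a conformal metric on
$X^\circ=X\setminus\{a,b\}$ that equals $|dz_a/z_a|^2$ for
$|z_a|\leq\epsilon$ and $|dz_b/z_b|^2$ for $|z_b|\leq\epsilon$. It descends to
$M_t$ for small $t$. The surface $M_t$ is covered by the flat cylinder
$Z=\{|\tau|/\epsilon\leq|z_a|\leq\epsilon\}$, of circumference $2\pi$ and
length $L+O(1)$, and the fixed compact surface
$N=X\setminus(\{|z_a|<\epsilon/2\}\cup\{|z_b|<\epsilon/2\})$.

We write $\|\cdot\|$ for the $L^2$-norm on $X_t$, and $C$ for constants
independent of $t$. A quantity is \emph{negligible} if it is $O(rL^k)$ for
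some $k$ as $t\to0$. For numbers, $\alpha\approx\beta$ means that
$\alpha-\beta$ is negligible. For forms it means that $\|\alpha-\beta\|$ is
negligible. From here on $E$, $\rho_{mn}$, $\mu_I$ and $\varphi_I$ refer to
$M_t$.

\begin{prop}\label{poincare}
Every smooth $2$-form $\alpha$ on $M_t$ with integral zero satisfies
$E(\alpha)^{1/2}\leq CL\|\alpha\|$.
\end{prop}

\begin{proof}
Solve $dd^cv=\alpha$ with $v$ of mean zero on $Z$. The first non-zero Neumann
eigenvalue of $Z$ is $\pi^2/(L+O(1))^2$, so $\|v\|_{L^2(Z)}\leq CL\|dv\|$. On
each component $N'$ of $N$, the Poincar\'e inequality gives a constant $c$
with $\|v-c\|_{L^2(N')}\leq C\|dv\|$. Comparing the two bounds on $N'\cap Z$,
which has fixed positive area, we get $|c|\leq CL\|dv\|$. Hence
$\|v\|\leq CL\|dv\|$, and
$E(\alpha)\leq\|v\|\,\|\alpha\|\leq CL\,E(\alpha)^{1/2}\|\alpha\|$.
\end{proof}

The fixed annulus $A=\{1/2\leq|w|\leq2\}$ embeds into $X^\circ$ in two ways,
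by $z_a=\sqrt\tau\,w$ and by $z_b=\sqrt\tau/w$. In $M_t$ the two embeddings
coincide. Let $u$ be a smooth function or form on $X^\circ$, possibly
depending on $t$, and denote its two pullbacks to $A$ by $u^+$ and $u^-$,
respectively. In this notation Stokes' theorem for a $1$-form $\beta$ reads
\begin{equation}\label{stokes}
\int_{X_t}d\beta=\oint_{|w|=1}(\beta^--\beta^+)\,.
\end{equation}

We write $\equiv$ for equality on $A$ up to a term which is uniformly
negligible, as is each of its derivatives. We say that $u$ \emph{matches} if
$u^+\equiv u^-$. If $u$ is independent of $t$ and smooth at $a$, then the
chain rule gives $u^+\equiv u(a)$ for a function and $u^+\equiv0$ for a
$1$-form. The same holds for $u^-$ at $b$. In particular, with $x=\log|w|$,
\begin{equation}\label{gpm}
g_a^+\equiv\log r+x\,,\qquad g_b^-\equiv\log r-x\,.
\end{equation}

Fix a smooth function $\chi$ on $A$ equal to $1$ near $|w|=2$ and to $0$ near
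$|w|=1/2$. For a matching $u$, let $\tilde u$ be $\chi u^++(1-\chi)u^-$ on
$A\subset M_t$, and $u$ elsewhere. It is smooth on $M_t$. On $X_t$ the
difference $\tilde u-u$ equals $(\chi-1)(u^+-u^-)$ on the outer half of $A$,
equals $\chi(u^+-u^-)$ on the inner half, and vanishes elsewhere. So this
difference and its derivatives are negligible.

The next two propositions transfer potentials and differentials from $X$ to
$M_t$. For a function $u$ on $X_t$ we put
$D(u)=\int_{X_t}du\wedge d^c\bar u=\frac{1}{2\pi}\|du\|^2$.

\begin{prop}\label{potentials}
Let $\alpha$ be a smooth $2$-form on $M_t$ with integral zero.

(a) If $\alpha\approx dd^cu$ for a matching function $u$ with $D(u)=O(L)$,
then $E(\alpha)\approx D(u)$.

(b) If $\alpha\approx d\beta$ for a matching $1$-form $\beta$, then
$E(\alpha)^{1/2}\leq\sqrt{2\pi}\,\|\beta\|$ up to a negligible term.
\end{prop}

\begin{proof}
(a) Proposition~\ref{poincare} applied to $\alpha-dd^c\tilde u$, together with
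the triangle inequality, gives
$E(\alpha)^{1/2}\approx E(dd^c\tilde u)^{1/2}=D(\tilde u)^{1/2}\approx
D(u)^{1/2}$. Now square.

(b) In the same way $E(\alpha)^{1/2}\approx E(d\tilde\beta)^{1/2}$ and
$\|\tilde\beta\|\approx\|\beta\|$. If $dd^cv=d\tilde\beta$ on $M_t$, then
$E(d\tilde\beta)=\int d\bar v\wedge\tilde\beta\leq
(2\pi E(d\tilde\beta))^{1/2}\|\tilde\beta\|$.
\end{proof}

\begin{prop}\label{differentials}
Let $H$ be the genus of $M_t$. Let $\xi_1,\ldots,\xi_H$ be matching
holomorphic differentials on $X^\circ$, with pointwise norms at most $C$,
such that $\ihalf\int_{X_t}\xi_m\wedge\bar\xi_n\approx\delta_{mn}$. Then $M_t$
has an orthonormal basis $\omega_1,\ldots,\omega_H$ of holomorphic
differentials with
\[ \omega_m\approx\xi_m\,,\qquad
\rho_{mn}\approx\ihalf\,\xi_m\wedge\bar\xi_n\,. \]
\end{prop}

\begin{proof}
Solve $dd^cv_m=d\tilde\xi_m$ on $M_t$. Since $d\tilde\xi_m\approx d\xi_m=0$,
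Proposition~\ref{poincare} gives $dv_m\approx0$. The $(1,0)$-form
$\tilde\xi_m+\frac{\sqrt{-1}}{\pi}\partial v_m$ is closed, hence holomorphic,
and it is $\approx\xi_m$. The Gram matrix of these $H$ differentials differs
negligibly from the identity, so the Gram-Schmidt process yields an
orthonormal basis with $\omega_m\approx\xi_m$.

The $\omega_m$ have pointwise norms at most $C$ by the mean value inequality.
Indeed, $N$ has a neighborhood in $M_t$ independent of $t$, and every point
outside $N$ is the center of a flat disk of radius $1/2$ in $Z$. Therefore
\[ \|\omega_m\wedge\bar\omega_n-\xi_m\wedge\bar\xi_n\|\leq
C\|\omega_m-\xi_m\|+C\|\omega_n-\xi_n\|\,, \]
which is negligible.
\end{proof}

A fixed $2$-form on $X$ whose coefficient grows at most like a power of a
logarithm at $a,b$ has negligible integral over the two disks
$X\setminus X_t$. We will use this freely to pass between integrals over $X_t$
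and over $X$.

\section{Separating case}\label{sep}

Let $X=M_1\sqcup M_2$, and let $\mu_1,\mu_2$ be the canonical K\"ahler forms
of $M_1,M_2$. Choose orthonormal bases $(\xi_m)_{m\in I}$ and
$(\xi_n)_{n\in J}$ of holomorphic differentials on $M_1$ and $M_2$, so that
$|I|=h_1$ and $|J|=h_2$. Extend all these forms by zero to $X$. The $\xi_m$
are smooth on $X$, so they match and are bounded, and
Proposition~\ref{differentials} applies. For the resulting basis on $M_t$ we
have $\mu_I\approx\mu_1$ and $\mu_J\approx\mu_2$.

\begin{thm}\label{thmsep}
In the separating case,
\[ \varphi(M_t)\approx\frac{2h_1h_2}{h}\,L+\varphi(M_1)+\varphi(M_2)\,. \]
\end{thm}

\begin{proof}
We evaluate the terms of Proposition~\ref{split}. For $m\in I$ and $n\in J$ we
have $\xi_n\wedge\bar\xi_m=0$, so $E(\rho_{nm})\approx0$ by
Proposition~\ref{poincare}.

For $m,n\in I$ solve
$dd^cu_{mn}=\ihalf\,\xi_m\wedge\bar\xi_n-\delta_{mn}\mu_1$ on $M_1$, and extend
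$u_{mn}$ to $M_2$ by the constant $u_{mn}(a)$. This function matches. By
Proposition~\ref{potentials}(a) and formula (\ref{phiE}) for $M_1$,
\[ \varphi_I\approx2\sum_{m,n\in I}D(u_{mn})\approx\varphi(M_1)\,. \]
Likewise $\varphi_J\approx\varphi(M_2)$.

Finally, let $u=g_a-\log r$ on $M_1$ and $u=\log r-g_b$ on $M_2$. Then
$dd^cu=\mu_2-\mu_1$ on $X^\circ$, and $u^+\equiv x\equiv u^-$ by (\ref{gpm}).
So $u$ matches, and the boundary term in (\ref{stokes}) for $\beta=u\,d^cu$ is
negligible. It follows that
\[ D(u)\approx-\int_{X_t}u\,dd^cu\approx\int_{M_1}u\,\mu_1-\int_{M_2}u\,\mu_2
=-2\log r=L\,. \]
Thus $E(\mu_J-\mu_I)\approx L$ by Proposition~\ref{potentials}(a).
\end{proof}

\section{Non-separating case}\label{nonsep}

Let $X=M$ have genus $h$ and canonical K\"ahler form $\mu$. Put
\[ \gamma=g(a,b)\,,\qquad \ell=L+2\gamma\,,\qquad f=g_a-g_b\,. \]
The function $f$ is harmonic on $X^\circ$. We have
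$g_b^+\equiv\gamma\equiv g_a^-$ and $\log r=\gamma-\ell/2$, so (\ref{gpm})
gives
\begin{equation}\label{fpm}
f^\pm\equiv x\mp\frac{\ell}{2}\,,\qquad
(g_a+g_b)^\pm\equiv\pm x-\frac{\ell}{2}+2\gamma\,.
\end{equation}
Since $\oint_{|w|=1}d^cx=1$, formula (\ref{stokes}) for $\beta=f\,d^cf$ and
for $\beta=\frac13f^3\,d^cf$ yields
\begin{equation}\label{moments}
\int_{X_t}df\wedge d^cf\approx\ell\,,\qquad
\int_{X_t}f^2\,df\wedge d^cf\approx\frac{\ell^3}{12}\,.
\end{equation}

Let $\xi_1,\ldots,\xi_h$ be an orthonormal basis of holomorphic differentials
on $M$, and put
\[ \xi_{h+1}=\Bigl(\frac{2}{\pi\ell}\Bigr)^{1/2}\partial f\,,
\qquad\text{so that}\qquad
\ihalf\,\xi_{h+1}\wedge\bar\xi_{h+1}=\frac1\ell\,df\wedge d^cf\,. \]
The differential $\xi_{h+1}$ is holomorphic on $X^\circ$ and matches by
(\ref{fpm}). Its poles are simple, so it is bounded in our metric. For
$m\leq h$ we have
\begin{equation}\label{cross}
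\partial f\wedge\bar\xi_m=d(f\bar\xi_m)\,,\qquad (f\bar\xi_m)^\pm\equiv0\,.
\end{equation}
By (\ref{stokes}), (\ref{moments}) and (\ref{cross}) we get
$\ihalf\int_{X_t}\xi_m\wedge\bar\xi_n\approx\delta_{mn}$ for all
$m,n\leq h+1$. Take the basis on $M_t$ given by
Proposition~\ref{differentials}, and let $I=\{1,\ldots,h\}$ and $J=\{h+1\}$.
Then $\varphi_J=0$, $\mu_I\approx\mu$ and
$\mu_J\approx\ell^{-1}df\wedge d^cf$.

\begin{prop}\label{mainterm}
We have $E(\mu_J-\mu_I)=\ell/12-\gamma+O(1/L)$.
\end{prop}

\begin{proof}
Consider the functions
\[ q=\frac{f^2}{2\ell}-\frac{\ell}{8}\,,\qquad
s=\frac{g_a+g_b}{2}+\frac{\ell}{4}-\gamma\,. \]
On $X^\circ$ they satisfy $dd^cq=\ell^{-1}df\wedge d^cf$ and $dd^cs=-\mu$. By
(\ref{fpm}),
\[ q^\pm\equiv\frac{x^2}{2\ell}\mp\frac x2\,,\qquad
s^\pm\equiv\pm\frac x2\,. \]
So $q+s$ matches and $dd^c(q+s)\approx\mu_J-\mu_I$. By
Proposition~\ref{potentials}(a) it suffices to compute
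\[ D(q+s)=D(q)+\int_{X_t}d(2q+s)\wedge d^cs\,. \]
As $dq=\ell^{-1}f\,df$, formula (\ref{moments}) gives $D(q)\approx\ell/12$. On
the circle $|w|=1$ we have $x=0$, so there $q^\pm,s^\pm$ are negligible and
$d^cs^\pm$ is bounded. By (\ref{stokes}) the remaining integral is therefore,
up to a negligible term,
\[ \int_M(2q+s)\,\mu=\Bigl(\frac1\ell\int_Mf^2\mu-\frac\ell4\Bigr)
+\Bigl(\frac\ell4-\gamma\Bigr)=-\gamma+O(1/L)\,. \qedhere \]
\end{proof}

\begin{thm}\label{thmnonsep}
In the non-separating case,
\[ \varphi(M_t)=\frac{h}{6(h+1)}\,L+\varphi(M)-\frac{5h}{3(h+1)}\,g(a,b)
+O(1/L)\,. \]
\end{thm}

\begin{proof}
Let $m,n\in I$. The norm $\|f\bar\xi_m\|$ is bounded, because the $L^2$-norm
of a $1$-form is conformally invariant and $f$ has logarithmic singularities.
By (\ref{cross}) we thus have $\rho_{h+1,m}\approx d\beta$ for a matching
$\beta$ with $\|\beta\|=O(\ell^{-1/2})$. Proposition~\ref{potentials}(b) gives
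$E(\rho_{h+1,m})=O(1/L)$.

Next solve $dd^cu_{mn}=\ihalf\,\xi_m\wedge\bar\xi_n-\delta_{mn}\mu$ on $M$, and
put
\[ u'_{mn}=u_{mn}+\frac{u_{mn}(a)-u_{mn}(b)}{\ell}\,f\,. \]
This function matches by (\ref{fpm}), and $dd^cu'_{mn}=dd^cu_{mn}$ on
$X^\circ$. Since $D(f)\approx\ell$ and $du_{mn}\wedge d^cf$ is integrable on
$M$, we have $D(u'_{mn})=D(u_{mn})+O(1/L)$. Proposition~\ref{potentials}(a)
and formula (\ref{phiE}) for $M$ give $\varphi_I=\varphi(M)+O(1/L)$.

Propositions~\ref{split} and~\ref{mainterm} now show that
\begin{equation}\label{final}
\varphi(M_t)=\varphi(M)+\frac{2h}{h+1}\Bigl(\frac{\ell}{12}-\gamma\Bigr)
+O(1/L)\,,
\end{equation}
and $\ell/12-\gamma=L/12-5\gamma/6$.
\end{proof}

As $L=-\log|\tau|$, Theorems~\ref{thmsep} and~\ref{thmnonsep} together prove
Theorem~A.

\section{Surfaces of genus two}\label{example}

As a check on the constants, let $M_t$ have genus two and period matrix
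$\Omega$. The components of $X$ then have genus one, so their invariants
vanish by (\ref{phiE}).

In the separating case take $M_i=\cc/(\zz+\zz\sigma_i)$, glued at the origins
in the euclidean coordinates (for small $t$ only the germs of the coordinates
matter). By \cite{fa}, Section~7 we have $d_a=2\pi|\eta(\sigma_1)|^2$ and
$d_b=2\pi|\eta(\sigma_2)|^2$, with $\eta$ the Dedekind eta function. Moreover
$|\Omega_{12}|\sim2\pi|t|$, see \cite{dj}, Section~5. Theorem~\ref{thmsep}
becomes
\[ \varphi(M_t)=-\log\bigl|2\pi\,\Omega_{12}\,\eta(\sigma_1)^2
\eta(\sigma_2)^2\bigr|+o(1)\,. \]

In the non-separating case take the circle $|w|=1$ as the second $A$-cycle,
and put $T=\det(\mathrm{Im}\,\Omega)/\mathrm{Im}\,\Omega_{11}$. Integration
over this cycle is a linear form on the holomorphic differentials of $M_t$.
By Riemann's bilinear relations its squared norm is $1/T$. In the basis of
Section~\ref{nonsep} the same squared norm is
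$|\oint\omega_1|^2+|\oint\omega_2|^2\approx2\pi/\ell$. So $\ell\approx2\pi T$,
and (\ref{final}) becomes
\[ \varphi(M_t)=\frac{\pi}{6}\,T-g(a,b)+O(1/T)\,. \]
Both expressions agree with those that Pioline \cite{pi} obtains from his
theta lift representation of $\varphi$.

\end{document}
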